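\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\an}{\mathrm{an}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{Postnikov Towers of Dual Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D06, 14G22; Secondary 55S45}
\keywords{Berkovich Spaces, Birational Invariants, Dual Complex, Postnikov Tower, Semistable Degeneration}

\begin{abstract}
We study which homotopy types occur as dual complexes of semistable degenerations of projective manifolds. We prove that torsion imposes no restriction in any finite range of degrees: the class of spaces approximated by these complexes is closed under fibrations whose fibres have finite homotopy groups. In particular, it contains all connected spaces with finite homotopy groups and all simply connected $H$-spaces of finite type. Every finite complex becomes a dual complex after suspending it enough times and adding spheres of top dimension. The rational cohomology ring does impose restrictions, and these exclude some simply connected formal spaces.
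\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

The homotopy type of the dual complex of a semistable degeneration is a birational invariant of the generic fibre. We are concerned with the torsion part of the problem of deciding which homotopy types arise in this way. This section reviews what is known, states our answer and outlines the construction.

\subsection*{Definitions and Notation}
Let $k$ be the algebraic closure of $\C((t))$, with the $t$-adic absolute value. For a $k$-variety $X$, we write $X^{\an}$ for the topological space underlying the Berkovich analytification of $X$ over the completion of $k$. Its points are the points of the scheme $X$, each together with an absolute value on the residue field extending that of $k$.

A \emph{degeneration of $n$-folds} is a regular scheme $\cX$, projective and flat over $\C[[t]]$, whose generic fibre is geometrically connected of dimension $n$ and whose special fibre $\cX_0$ is a reduced simple normal crossing divisor. We replace $t$ by a root whenever this is convenient. The \emph{dual complex} $\Delta(\cX)$ has one $j$-cell for each connected component of an intersection of $j+1$ components of $\cX_0$. Its dimension is at most $n$.

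Abstract spaces have the homotopy type of CW complexes. A map is \emph{$n$-connected} if its homotopy fibres are $(n-1)$-connected. We put $[q]=\{0,\dots,q\}$. For a finite group $G$ and a nonempty finite $G$-set $S$, let $ES$ be the realization of the simplicial set $q\mapsto S^{q+1}$. The fixed set $(ES)^H$ is contractible if $S^H\neq\emptyset$, and is empty otherwise. Hence, if every isotropy group of a $G$-CW complex $L$ fixes a point of $S$, then $L\times ES\to L$ is a $G$-homotopy equivalence.

We pass between varieties and complexes by means of the following known results.

\begin{thm}[see \cite{KKMS, Ber99}]\label{thm.skeleton}
Let a finite group $G$ act on smooth connected projective $k$-varieties $X$ and $X'$.
\begin{enumerate}
\item $X$ is the geometric generic fibre of a degeneration $\cX$ with $G$-action, such that the stabilizer of each cell of $\Delta(\cX)$ fixes that cell pointwise.
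\item For any such $\cX$, there is a $G$-equivariant deformation retraction of $X^{\an}$ onto $\Delta(\cX)$.
\item If $U\subseteq X$ is a dense $G$-stable open subset, then $U^{\an}\to X^{\an}$ is a $G$-homotopy equivalence, and $(U/G)^{\an}=U^{\an}/G$.
\item $(X\times X')^{\an}\to X^{\an}\times X'^{\an}$ is a $G$-homotopy equivalence.
\end{enumerate}
\end{thm}
\begin{proof}
(1) is semistable reduction \cite[Ch.~II]{KKMS}. To make it equivariant, start from an equivariant normal crossing model and subdivide barycentrically, so that every cell embeds in the quotient by $G$. Then apply \cite[Ch.~III, Thm.~4.1]{KKMS} to the quotient complex, and pull the subdivision back.

The other statements follow from \cite[\S5 and \S8]{Ber99}. The retraction constructed there commutes with automorphisms. It does not decrease the absolute value of any function, so it preserves $U^{\an}$, and its image consists of valuations of the function field. A product of semistable models is poly-stable, and its skeleton is the product of the skeleta (see also \cite{BM}).
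\end{proof}

For normal crossing divisors which are not required to move, the realization problem has a complete answer. Kapovich and Koll\'ar \cite{KK} realized all finitely presented groups, and Koll\'ar \cite{Kol} all finite complexes. Boundaries of affine varieties are more constrained, as Payne explains in \cite{Pay}. For a degeneration, Berkovich \cite{Ber09} identified the rational cohomology of $\Delta(\cX)$ with the weight zero part of the limit mixed Hodge structure. Finer results concern special fibres of special kinds of degenerations. The complex is contractible when the generic fibre is rationally connected \cite{dFKX} (see also \cite{Bur}), and it is strongly restricted in the Calabi--Yau and hyperk\"ahler cases \cite{KX, KLSV}. Products and symmetric products were computed by Brown and Mazzon \cite{BM}. We know of no earlier construction of degenerations with prescribed higher homotopy groups and $k$-invariants.

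\begin{defi}\label{def.geometric}
Let $n\geq1$. A connected space $Y$ is \emph{$n$-geometric} if there is an $n$-connected map $X^{\an}\to Y$ for some smooth connected projective $k$-variety $X$.
\end{defi}

Equivalently, there are a degeneration of $n$-folds $\cX$ and an $n$-connected map $\Delta(\cX)\to Y$ (see Lemma \ref{lem.lefschetz}). Our result is the following.

\begin{thm}\label{thm.main}
Let $Y\to B$ be a map of connected spaces. Assume that its homotopy fibre has finitely many components and finite homotopy groups. If $B$ is $n$-geometric, then so is $Y$.
\end{thm}

The case where $B$ is a point is a counterpart, for dual complexes and in all degrees, of Serre's theorem \cite{Ser} that every finite group is the fundamental group of a projective manifold. The theorem concerns a finite range of degrees, which may be arbitrarily large. We do not control the top homology of the complexes that we construct, and we do not classify the rational homotopy types which occur.

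The proof climbs the Postnikov tower of $Y\to B$. To realize one layer over $X^{\an}$, two things are needed:
\begin{description}
\item[P1] The $k$-invariant must come from an orbit space $ES/G$.
\item[P2] The layer over $ES/G$ must again be an orbit space $ES'/G'$, in a range of degrees.
\end{description}
For (\textbf{P1}), we take $G$ to be the Galois group of a large extension of $k(X)$. Birational invariance lets us do this without changing the homotopy type. Statement (\textbf{P2}) is purely combinatorial. It is related to the theorem of Leary and Nucinkis \cite{LN} that every connected complex is homotopy equivalent to the orbit space of the universal proper action of some discrete group, but here the groups have to be finite.

The paper is arranged as follows. In section \ref{sec.isotropy}, we realize the spaces $ES$ by degenerations (see Proposition \ref{prop.ES}). In section \ref{sec.absolute}, we establish (\textbf{P1}) (see Theorem \ref{thm.descent}), and in section \ref{sec.layers}, we establish (\textbf{P2}) (see Theorem \ref{thm.layer}). Section \ref{sec.realization} contains the proof of Theorem \ref{thm.main}. In section \ref{sec.forms}, we obtain restrictions on the rational cohomology ring (see Corollary \ref{cor.obstruction}). Section \ref{sec.examples} gives examples (see Theorems \ref{thm.free} and \ref{thm.wedge}).

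\section{Degenerations with Prescribed Isotropy}\label{sec.isotropy}

This section supplies the varieties used in the proof. We begin with three elementary lemmas. Throughout, we use the fact that a homotopy colimit of $n$-connected maps is $n$-connected.

\begin{lem}\label{lem.connectivity}
Let $M\to M'$ be a map of $G$-CW complexes. Each of the following conditions implies the next:
\begin{enumerate}
\item $M^H\to M'^H$ is $n$-connected for every subgroup $H$.
\item $M/H\to M'/H$ is $n$-connected for every subgroup $H$.
\item $(L\times M)/G\to(L\times M')/G$ is $n$-connected for every $G$-CW complex $L$.
\end{enumerate}
\end{lem}
\begin{proof}
Under (1), $M'$ is obtained from $M$, up to $G$-homotopy, by attaching cells of dimension greater than $n$. This gives (2). Statement (2) is the case $L=G/H$ of (3), and the general case follows by induction on the skeleta of $L$.
\end{proof}

\begin{lem}\label{lem.lefschetz}
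Let $Y$ be $n$-geometric.
\begin{enumerate}
\item There are a degeneration of $n$-folds $\cX$ and an $n$-connected map $\Delta(\cX)\to Y$.
\item If $Y'\to Y$ is $(n+1)$-connected, then $Y'$ is $n$-geometric.
\end{enumerate}
\end{lem}
\begin{proof}
(1): Start with a degeneration of $d$-folds $\cX$. After multiplying by a projective space, we may assume that $d\geq n$. If $d>n$, let $\cX'$ be the section by a hyperplane transverse to all the strata of $\cX_0$. Strata of dimension at least two have connected sections, and curves have nonempty sections. So $\Delta(\cX')\to\Delta(\cX)$ is bijective on cells of dimension at most $d-2$ and surjective on cells of dimension $d-1$. It is therefore $(d-1)$-connected, and we repeat.

(2): Since $\dim\Delta(\cX)\leq n$, the map in (1) lifts to $Y'$. The lift is $n$-connected.
\end{proof}

\begin{lem}\label{lem.covers}
Let $X$ be a smooth connected projective $k$-variety. Every connected finite covering of $X^{\an}$ is homotopy equivalent, over $X^{\an}$, to $X'^{\an}$ for a finite \'etale cover $X'\to X$. If the covering is Galois, its group acts freely on $X'^{\an}$.
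\end{lem}
\begin{proof}
A covering of $\Delta(\cX)$ prescribes how to glue copies of the components of $\cX_0$ into a finite \'etale cover of $\cX_0$. This lifts uniquely to a finite \'etale cover of $\cX$, whose dual complex is the given covering. Now apply Theorem \ref{thm.skeleton}(2).
\end{proof}

For the rest of the section, fix a finite group $G$ and a nonempty finite $G$-set $S$.

\begin{lem}\label{lem.surface}
There are a smooth projective complex surface $W$ with free $G$-action and smooth $G$-stable curves $C,C'\subset W$, possibly disconnected or empty, such that:
\begin{enumerate}
\item $C+C'$ has simple normal crossings.
\item A subgroup of $G$ fixes a point of the dual graph of $C+C'$ if and only if it fixes a point of $S$.
\item $\cO(C+C')$ is generated by its $G$-invariant sections.
\end{enumerate}
\end{lem}
\begin{proof}
By \cite{Ser}, $G$ acts freely on a smooth connected projective surface $W_0$. For one element $s$ of each orbit in $S$, choose a very ample linear system on $W_0/G_s$ which separates $1$-jets at any $|S|$ distinct points. Let $Z_s\subset W_0$ be the preimage of a general member, and put $Z_{gs}=gZ_s$. These curves are smooth and ample, hence connected.

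For $w\in W_0$, the condition $w\in Z_{gs}$ is imposed at the image of $g^{-1}w$ in $W_0/G_s$. Since the action is free, distinct cosets $gG_s$ give distinct points. So a triple point or a tangency of $Z=\sum_s Z_s$ at $w$ imposes three independent conditions. As $\dim W_0=2$, the divisor $Z$ has simple normal crossings.

Let $W$ be the blowup of $W_0$ at the nodes of $Z$. Let $C$ be the strict transform of $Z$, and $C'$ the exceptional divisor. The components of $C$ are indexed by $S$, and $G$ acts freely on the nodes. This proves (1) and (2).

Let $z$ be the canonical section of $\cO(Z)$. If $h$ is a $G_s$-invariant rational function with polar divisor at most $Z_s$, then
\[ z\cdot\sum_{g\in G/G_s}gh \]
is an invariant section of $\cO(Z)$ which vanishes at the nodes. Given $w\in Z_s$, choose $h$ so that, as a section of $\cO(Z_s)$, it is nonzero at $w$ and zero at $g^{-1}w$ for all $g\notin G_s$. If $w$ is a smooth point of $Z$, the displayed section is nonzero at $w$. If $w$ is a node, its linear term is an equation for the tangent to the other branch. Together with $z$, these sections therefore generate $\cO(Z)$ twisted by the ideal of the nodes. This gives (3).
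\end{proof}

\begin{prop}\label{prop.ES}
For every $n\geq1$, there are a smooth connected projective $k$-variety $X_S$ with free $G$-action and a $G$-map $X_S^{\an}\to ES$ which is $n$-connected on the fixed sets of all subgroups.
\end{prop}
\begin{proof}
Let $V=W^{n+1}$ with the diagonal action. The pullbacks of $C$ and $C'$ from the factors are smooth $G$-stable divisors $D_1,\dots,D_{2n+2}$. Their sum $D$ has simple normal crossings, and its dual complex $L$ is the join of $n+1$ copies of the graph in Lemma \ref{lem.surface}. Thus $L^H$ is $(n-1)$-connected if $S^H\neq\emptyset$, and is empty otherwise. So there is a $G$-map $L\to ES$, and it is $n$-connected on all fixed sets. It remains to realize $L$ by a degeneration.

Let $z$ be the canonical section of $\cO(D)$. By Lemma \ref{lem.surface}(3) and Bertini's theorem, a general invariant section $f$ has zero locus transverse to all the strata of $D$. Consider the hypersurface $z=tf$ in $V_{\C[[t]]}$. Its special fibre is $D$, and it is semistable where $f\neq0$. At the remaining points of the special fibre, it has a local equation
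\[ x_1\cdots x_a=ty, \]
where $x_1,\dots,x_a,y$ are part of a coordinate system on $V$.

We use the standard small resolution: blow up the Weil divisors $D_1,\dots,D_{2n+2}$ of this hypersurface in turn, taking strict transforms. Locally, the first centre is $(x_1,t)$. On the chart $x_1=tx'$, the equation becomes $y=x'x_2\cdots x_a$, and the family is smooth. On the chart $t=x_1t'$, it becomes $x_2\cdots x_a=t'y$, and the next centre is $(x_2,t')$. Continuing, we obtain regular charts on which $t$ is a product of distinct coordinates, and $y$ does not vanish identically on any stratum.

The result $\cX$ is therefore semistable, and every stratum meets the locus $f\neq0$, where nothing has changed. Hence $\Delta(\cX)=L$. As $L$ is connected, the generic fibre is geometrically connected. The construction is equivariant, and $G$ acts freely because $\cX$ maps to $V$. We take $X_S=\cX_k$.
\end{proof}

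\section{The Absolute Berkovich Space}\label{sec.absolute}

Here we show that cohomology classes of $X^{\an}$ with finite coefficients come from orbit spaces of Galois groups. The argument takes place in a limit over all alterations of $X$. Cohomology of compact spaces means sheaf cohomology, which takes inverse limits to direct limits. For spaces with the homotopy type of a finite complex, it agrees with singular cohomology.

\begin{defi}\label{def.P}
Let $\Omega\supseteq k$ be an algebraically closed field of finite transcendence degree. Put
\[ P(\Omega)=\varprojlim Z^{\an}, \]
where $Z$ runs through the integral projective models of the finitely generated subextensions of $\Omega/k$.
\end{defi}

This is a compact Hausdorff space. By Zariski's description of $\varprojlim Z$, a point $x\in P(\Omega)$ consists of a valuation ring $O_x$ of $\Omega$ containing $k$, together with an absolute value on its residue field extending that of $k$.

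\begin{lem}\label{lem.acyclic}
For a finite abelian group $A$, the space $P(\Omega)$ has the $A$-cohomology of a point.
\end{lem}
\begin{proof}
Let $\pi$ be the map from the \'etale site of the analytification of $Z$ to the topological space $Z^{\an}$. By Berkovich's comparison theorem \cite[\S7.5]{Ber93}, its Leray spectral sequence reads
\[ H^p(Z^{\an};R^q\pi_*A)\Longrightarrow H^{p+q}_{\text{\'et}}(Z;A). \]
The stalk of $R^q\pi_*A$ at a point is the Galois cohomology of its completed residue field \cite[\S4.2]{Ber93}. We pass to the limit over $Z$.

For $x\in P(\Omega)$, the union of the completed residue fields of the images of $x$ is henselian. It contains the residue field of $O_x$, which is algebraically closed, as a dense subfield. By Krasner's lemma, this union is algebraically closed. So the rows with $q>0$ vanish in the limit, and
\[ H^p(P(\Omega);A)=\varinjlim H^p_{\text{\'et}}(Z;A). \]
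A class of positive degree in $H^*_{\text{\'et}}(Z;A)$ is killed by a finite surjective morphism \cite[Thm.~1.1]{Bha}. We may take the source of this morphism to be integral, and embed its function field in $\Omega$. The result follows.
\end{proof}

Let $X$ be a smooth connected projective $k$-variety. Let $\Omega$ be an algebraic closure of $k(X)$, let $\Gamma=\mathrm{Gal}(\Omega/k(X))$, and let $P=P(\Omega)$. We will use the theorem of F.~K.~Schmidt: a field which is henselian for two independent nontrivial valuations is separably closed \cite[Thm.~4.4.1]{EP}.

\begin{prop}\label{prop.stabilizer}
If a closed subgroup $H\subseteq\Gamma$ fixes a point $x\in P$, then $P/H$ has the $A$-cohomology of a point for every finite abelian group $A$.
\end{prop}
\begin{proof}
The valuation rings of $\Omega$ containing $O_x$ form a finite chain
\[ O_x=O_0\subsetneq O_1\subsetneq\dots\subsetneq O_r=\Omega, \]
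and $H$ preserves each of them. Let $\Omega_j$ be the residue field of $O_j$. The natural continuous injection $P(\Omega_j)\to P$ identifies $P(\Omega_j)$ with the closed subset $P_j=\{y\mid O_y\subseteq O_j\}$. Put $P_{-1}=\{x\}$. Let $H_j$ be the image of $H$ in $\mathrm{Aut}(\Omega_j)$. It is profinite, and it is the Galois group of $\Omega_j$ over its fixed field.

We claim that $H_j$ acts freely on $U_j=P_j\setminus P_{j-1}$ for $j\geq0$. A point $y\in P_j$ determines a valuation $v_y$ of $\Omega_j$, obtained by composing its place with its absolute value. The valuation $v_y$ determines $y$. It is nontrivial on $k$, and its proper coarsenings are exactly the coarsenings of the place of $y$, which are trivial on $k$.

The nontrivial coarsenings of $v_x$ are $v_x$ itself and the valuations given by $O_0,\dots,O_{j-1}$. If $v_x$ coarsens $v_y$, then $y=x$. If one of the others does, then $y\in P_{j-1}$. So $v_x$ and $v_y$ are independent for $y\in U_j$.

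Let $F\subseteq\Omega_j$ be the fixed field of the stabilizer of such a point $y$ in $H_j$. Both valuations are invariant under $\mathrm{Gal}(\Omega_j/F)$, so their restrictions to $F$ are henselian. These restrictions are independent. Indeed, a common nontrivial coarsening would be henselian, and its unique extension to $\Omega_j$ would coarsen both $v_x$ and $v_y$. By Schmidt's theorem $F=\Omega_j$, which proves the claim.

By Lemma \ref{lem.acyclic}, $H^*_c(U_j;A)=H^*(P_j,P_{j-1};A)=0$. For an open normal subgroup $N$ of $H_j$, the map $U_j/N\to U_j/H_j$ is a finite Galois covering. The limit of the corresponding Cartan--Leray spectral sequences is
\[ H^p(H_j;H^q_c(U_j;A))\Longrightarrow H^{p+q}_c(U_j/H;A). \]
Hence $H^*(P_j/H,P_{j-1}/H;A)=0$ for all $j$. Since $P_r=P$, we are done.
\end{proof}

Let $X_i\to X$ run through the smooth projective models, dominating $X$, of the finite Galois subextensions of $\Omega/k(X)$, on which the Galois group $G_i$ acts regularly. By equivariant resolution of singularities, these models are cofinal, so $P=\varprojlim X_i^{\an}$. Each $X_i\to X$ is a Galois \'etale cover over a dense open subset. Theorem \ref{thm.skeleton}(3) therefore gives homotopy equivalences
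\begin{equation}\label{eq.birational}
X_i^{\an}/G_i\longrightarrow X^{\an}.
\end{equation}

\begin{cor}\label{cor.uniform}
Fix a finite abelian group $A$ and an index $i$. There exists $j\geq i$ with the following property. For every subgroup $H\subseteq G_j$ which fixes a point of $X_j^{\an}$, the map
\[ H^q(X_i^{\an}/H;A)\longrightarrow H^q(X_j^{\an}/H;A) \]
is zero for all $q>0$.
\end{cor}
\begin{proof}
Let $B_j$ be the set of pairs $(x,H)$, where $H\subseteq G_j$ fixes $x\in X_j^{\an}$ and the displayed map is nonzero for some $q>0$. The $B_j$ form an inverse system of compact Hausdorff spaces.

If all of them were nonempty, their limit would contain a point. This would give a closed subgroup $H\subseteq\Gamma$ fixing a point of $P$, such that the finite group $\bigoplus_{q>0}H^q(X_i^{\an}/H;A)$ has nonzero image in the cohomology of $X_j^{\an}/H$ for every $j$. It would then have nonzero image in the cohomology of $P/H=\varprojlim X_j^{\an}/H$, contrary to Proposition \ref{prop.stabilizer}.
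\end{proof}

We can now prove (\textbf{P1}). The statement is in the spirit of Artin's comparison of \v Cech and \'etale cohomology \cite{Art}. The proof uses the familiar device, often attributed to Deligne, of composing maps which vanish on all but one row of a spectral sequence.

\begin{thm}\label{thm.descent}
Let $A$ be a local system of finite abelian groups on $X^{\an}$, and let $\alpha\in H^d(X^{\an};A)$. There are an index $i$ and a nonempty finite $G_i$-set $S$ such that:
\begin{enumerate}
\item Every isotropy group of $X_i^{\an}$ fixes a point of $S$. Thus $(X_i^{\an}\times ES)/G_i\to X^{\an}$ is a homotopy equivalence.
\item $A$ comes from a $G_i$-module on which the stabilizers of the points of $S$ act trivially.
\item Under the equivalence in (1), $\alpha$ is pulled back from $H^d(ES/G_i;A)$.
\end{enumerate}
\end{thm}
\begin{proof}
Apply Lemma \ref{lem.covers} to a finite Galois covering which trivializes $A$, and consider only those $X_i$ which dominate the resulting cover. Then $A$ is a $G_i$-module on which the isotropy groups of $X_i^{\an}$ act trivially.

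Let $S_i=\coprod_HG_i/H$, where $H$ runs through the subgroups fixing a point of $X_i^{\an}$. Then (1) and (2) hold, and there are natural equivariant maps $S_j\to S_i$. The simplicial space $p\mapsto(X_i^{\an}\times S_i^{p+1})/G_i$ has a spectral sequence
\[ E_1^{p,q}=\prod_{s\in S_i^{p+1}/G_i}H^q(X_i^{\an}/(G_i)_s;A)\Longrightarrow H^{p+q}(X^{\an};A), \]
where we used \eqref{eq.birational} to identify the abutment. Since $X_i^{\an}$ is connected, $E_2^{p,0}=H^p(ES_i/G_i;A)$.

By Corollary \ref{cor.uniform}, passing from $i$ to a suitable $j$ induces zero on $E_1^{p,q}$ for all $q>0$. It induces the identity on the abutment. So it raises the filtration of $\alpha$, as long as this filtration is less than $d$. After at most $d$ steps, $\alpha$ lies in the image of $E_2^{d,0}$.
\end{proof}

\section{Postnikov Layers over Orbit Spaces}\label{sec.layers}

This section is independent of algebraic geometry. Fix a finite group $G$, a nonempty finite $G$-set $S$, and a finite $G$-module $A$ on which all the stabilizers $G_s$ act trivially. Fix also $m\geq1$ and $\alpha\in H^{m+1}(ES/G;A)$.

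For a nonempty set $I$, let $C^j(I)$ be the group of maps $I^{j+1}\to A$, with the usual coboundary $\delta$. The complex $C^*(I)$ is a resolution of $A$. The invariants $C^*(S)^G$ compute $H^*(ES/G;A)$. Let $c\in C^{m+1}(S)^G$ be a cocycle representing $\alpha$.

\begin{defi}\label{def.E}
For a nonempty finite set $I$, put
\[ \cE(I)=\{(s,b)\mid s\colon I\to S,\ b\in C^m(I),\ \delta b=s^*c\}. \]
This is contravariant in $I$, and $G$ acts by $g(s,b)=(g\circ s,g\circ b)$. We also write $\cE$ for the simplicial set $q\mapsto\cE([q])$ and for its realization.
\end{defi}

\begin{lem}\label{lem.E}
For every $G$-CW complex $L$, the map $(L\times\cE)/G\to(L\times ES)/G$ is the twisted $K(A,m)$-fibration whose $k$-invariant is, up to sign, the pullback of $\alpha$.
\end{lem}
\begin{proof}
The simplicial abelian groups $C^j_\bullet\colon q\mapsto C^j([q])$ are contractible, since extension by zero is an extra degeneracy. They form a resolution of $A$. So the subgroup of cocycles $Z^j_\bullet$ is a $K(A,j)$, and $C^m_\bullet\to Z^{m+1}_\bullet$ is a model for the path fibration.

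By definition, $\cE$ is the pullback of this fibration along the $G$-map $s\mapsto s^*c$, which represents $c$. The stabilizer of a simplex of $ES$ acts trivially on $A$, and hence on the fibre. The bundle therefore descends to the quotients.
\end{proof}

We next need a finite version of the unravelling construction of Segal \cite{Seg}. For a simplicial set $Y$ and a nonempty finite ordered set $J$, let $Y\langle J\rangle$ be the semi-simplicial set whose $q$-simplices are the pairs $(y,\,j_0<\dots<j_q)$, with $y\in Y_q$ and $j_l\in J$.

\begin{lem}\label{lem.colours}
The projection $Y\langle[N]\rangle\to Y$ is $N$-connected on realizations.
\end{lem}
\begin{proof}
The construction preserves colimits and injections. By induction on skeleta, it is enough to show that $M(N,q)=\Delta^q\langle[N]\rangle$ is $(N-1)$-connected. This is the simplicial complex of weakly increasing partial functions from $[N]$ to $[q]$. It is nonempty, which settles the case $N=0$.

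For $N>0$, it is obtained from $M(N-1,q)$ by attaching a cone along $M(N-1,a)$ for each $a\in[q]$. The cone with $a=q$ produces a contractible complex. The others are attached along subcomplexes which are $(N-2)$-connected by induction.
\end{proof}

Now fix $n\geq1$, and put $N=2n+1$ and $\cV=S\times[N]$. The second coordinate of an element of $\cV$ is its \emph{colour}. We pull $c$ back to $\cV$ and choose $\beta\in C^m(\cV)$ with $\delta\beta=c$. In general $\beta$ is not invariant. We will enlarge the group and the set so that it can be corrected to an invariant cochain.

Let $R$ be the $G$-module of maps $[m-1]\times\cV^m\to A$. For $x\in\cV$, let $R_x$ be the group of $A$-valued functions on $\{(l,v)\mid v_l=x\}$. Then $R=\prod_{x\in\cV}R_x$. There is an equivariant surjection
\[ \sigma\colon R\to C^{m-1}(\cV),\qquad(\sigma\gamma)(v)=\sum_l\gamma(l,v). \]

\begin{defi}\label{def.Gprime}
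Put
\[ G'=\{(\gamma,g)\in R\rtimes G\mid\delta\sigma\gamma=g\cdot\beta-\beta\},\qquad S'=\{(x,w)\mid x\in\cV,\ w\in R_x\}. \]
The group $G'$ acts on $S'$ by $(\gamma,g)(x,w)=(gx,\gamma_{gx}+gw)$. The colour of $(x,w)$ is that of $x$.
\end{defi}

Each $g\cdot\beta-\beta$ is a cocycle of positive degree on $\cV$, and hence a coboundary. So $G'\to G$ is surjective, with kernel $K=\ker(\delta\sigma)$. Define $\theta\in C^{m-1}(S')$ by
\[ \theta\bigl((x_0,w_0),\dots,(x_{m-1},w_{m-1})\bigr)=\sum_lw_l\bigl(l,(x_0,\dots,x_{m-1})\bigr). \]
If $y$ is a tuple in $S'$ lying over the tuple $x$ in $\cV$, then
\[ \theta((\gamma,g)y)=g\theta(y)+(\sigma\gamma)(gx). \]
By the equation defining $G'$, the cochain $\tilde\beta=\beta+\delta\theta\in C^m(S')$ is $G'$-invariant. Moreover $\delta\tilde\beta=c$. So we obtain natural equivariant maps
\[ \varphi\colon(S')^I\to\cE(I),\qquad y\mapsto(\bar y,y^*\tilde\beta), \]
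where $\bar y$ is the composite of $y$ with $S'\to S$. They define a map $\varphi\colon ES'\to\cE$.

\begin{lem}\label{lem.orbits}
Let $T\subseteq\cV$ be nonempty. Then $y\mapsto y^*\tilde\beta$ is a bijection from the $K$-orbits of sections of $S'\to\cV$ over $T$ to the set of $b\in C^m(T)$ with $\delta b=c|_T$.
\end{lem}
\begin{proof}
A section is an element $w\in\prod_{x\in T}R_x$. It is sent to $\beta|_T+\delta\sigma_Tw$, where $\sigma_Tw\in C^{m-1}(T)$ is defined by the same formula as $\sigma$. The map $\sigma_T$ is onto and $C^*(T)$ is exact in degree $m$. This proves surjectivity.

For injectivity, suppose that $\delta\sigma_Tw=0$. We must extend $w$ to an element of $K$. Using a retraction $\cV\to T$, extend $\sigma_Tw$ to a cocycle $\zeta$ on $\cV$. For each $v\in\cV^m\setminus T^m$, there is an $l$ with $v_l\notin T$, so the value at $(l,v)$ is not prescribed by $w$. We can therefore extend $w$ to $\gamma\in R$ with $\sigma\gamma=\zeta$.
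\end{proof}

For $J\subseteq[N]$, let $L_J\subseteq ES'$ be the complex of tuples whose colours are strictly increasing and lie in $J$. It is the join of the colour classes indexed by $J$. Put $L=L_{[N]}$. For a subgroup $H\subseteq G$, write $H'$ for its preimage in $G'$.

\begin{lem}\label{lem.links}
Let $y$ be a tuple of between $1$ and $n+1$ elements of $S'$, and let $U$ be its stabilizer in $H'$. Then $L/U$ is $(n-1)$-connected.
\end{lem}
\begin{proof}
Let $I$ be the set of colours of $y$, and let $J=[N]\setminus I$. Then $|J|\geq n+1$. We first show that $L_J/U'$ is $(n-1)$-connected whenever $U'$ is the stabilizer in $H'$ of a nonempty tuple $y'$, of any length, whose colours lie in $I$.

Let $T\subseteq\cV$ be the image of $y'$. Choose a section over $T$ among the entries of $y'$, and let $e_0\in\cE(T)$ be its image under $\varphi$. The group $U'\cap K$ consists of the $\gamma\in K$ with $\gamma_x=0$ for all $x\in T$. It is thus the stabilizer in $K$ of the chosen section. Applying Lemma \ref{lem.orbits} to the union of $T$ with the image of a simplex of $L_J$, we find
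\[ L_J/(U'\cap K)=\mathcal P\langle J\rangle,\qquad\mathcal P_q=\{e\in\cE(T\sqcup[q])\mid e|_T=e_0\}. \]
Sending an additional vertex to a chosen element of $T$ defines an extra degeneracy, which contracts $\mathcal P$. It commutes with the action of $U'$. So $\mathcal P/U'$ is contractible, and $L_J/U'=(\mathcal P/U')\langle J\rangle$ is $(n-1)$-connected by Lemma \ref{lem.colours}.

Since $L=L_I*L_J$, the space $L/U$ is the homotopy pushout of
\[ L_I/U\longleftarrow(L_I\times L_J)/U\longrightarrow L_J/U. \]
The stabilizer in $U$ of a simplex of $L_I$ is a group $U'$ of the kind just considered. So the left arrow is $n$-connected, and hence so is $L_J/U\to L/U$. As $L_J/U$ is $(n-1)$-connected, the lemma follows.
\end{proof}

These lemmas combine to give (\textbf{P2}).

\begin{thm}\label{thm.layer}
For every subgroup $H\subseteq G$, the map $\varphi\colon ES'/H'\to\cE/H$ is $n$-connected.
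\end{thm}
\begin{proof}
The inclusion $L\subseteq ES'$ gives a section of the $G'$-homotopy equivalence $L\times ES'\to L$. By Lemma \ref{lem.links}, the other projection
\[ (L\times ES')/H'\longrightarrow ES'/H' \]
is $n$-connected over the $n$-skeleton of the target. The remaining cells of the source and of the target have dimension greater than $n$, so the projection is $n$-connected. Thus $L/H'\to ES'/H'$ is $n$-connected.

By Lemma \ref{lem.orbits}, $L/H'=(\cE/H)\langle[N]\rangle$. So the composite
\[ L/H'\longrightarrow ES'/H'\longrightarrow\cE/H \]
is $N$-connected by Lemma \ref{lem.colours}. It follows that the second arrow is bijective on $\pi_j$ for $j<n$ and surjective on $\pi_n$.
\end{proof}

\section{The Realization Theorem}\label{sec.realization}

We now assemble the three preceding sections, starting with a single Postnikov layer.

\begin{prop}\label{prop.onelayer}
Let $Y\to B$ be a fibration with fibre $K(A,m)$, where $A$ is a finite abelian group and $m\geq1$. If $B$ is $n$-geometric, then so is $Y$.
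\end{prop}
\begin{proof}
Homotopy pullbacks of $n$-connected maps are $n$-connected, so we may assume that $B=X^{\an}$. The fibration is classified by a local system $A$ and a class $\alpha\in H^{m+1}(X^{\an};A)$. Choose $X_i$, $G=G_i$ and $S$ as in Theorem \ref{thm.descent}. By Theorem \ref{thm.skeleton}, we may treat $X_i^{\an}$ as a finite $G$-CW complex. Lemma \ref{lem.E} gives
\[ Y\simeq(X_i^{\an}\times\cE)/G. \]

Let $G'$ and $S'$ be as in Definition \ref{def.Gprime}, and let $X_{S'}$ be the $G'$-variety of Proposition \ref{prop.ES}. The action of $G'$ on $X_{S'}$ is free, so
\[ X'=(X_i\times X_{S'})/G' \]
is smooth, connected and projective. By Theorem \ref{thm.skeleton}, we have maps
\[ X'^{\an}\simeq(X_i^{\an}\times X_{S'}^{\an})/G'\longrightarrow(X_i^{\an}\times ES')/G'\longrightarrow(X_i^{\an}\times\cE)/G. \]
The first arrow is $n$-connected by Proposition \ref{prop.ES} and Lemma \ref{lem.connectivity}. The second is $n$-connected by Theorem \ref{thm.layer} and Lemma \ref{lem.connectivity}, applied to the $G$-map $ES'/K\to\cE$.
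\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $F$ be the homotopy fibre, and let $Q$ be the finite group $\mathrm{Aut}(\pi_1F)$. The action of $\pi_1Y$ on $\pi_1F$ gives a map $Y\to K(Q,1)$. Applying Proposition \ref{prop.ES} to the free $Q$-set $S=Q$ and passing to the quotient, we see that $K(Q,1)$ is $n$-geometric. Hence so is $B\times K(Q,1)$.

The homotopy fibre of $Y\to B\times K(Q,1)$ has finitely many components and finite homotopy groups. Its fundamental group is the kernel of $\pi_1F\to Q$, which is the centre of $\pi_1F$. So $Y$ lifts to a connected finite covering $Y_0$ of $B\times K(Q,1)$, in such a way that the homotopy fibre of $Y\to Y_0$ is connected and has finite abelian homotopy groups. By Lemma \ref{lem.covers}, $Y_0$ is $n$-geometric.

Consider the Moore--Postnikov tower
\[ Y\longrightarrow Y_n\longrightarrow\cdots\longrightarrow Y_1\longrightarrow Y_0. \]
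By Proposition \ref{prop.onelayer} and induction, $Y_n$ is $n$-geometric. The map $Y\to Y_n$ is $(n+1)$-connected, so Lemma \ref{lem.lefschetz}(2) completes the proof.
\end{proof}

\section{Comparison with Holomorphic Forms}\label{sec.forms}

The purpose of this section is to show that the finiteness hypothesis in Theorem \ref{thm.main} cannot be dropped. It is well known that the cohomology of a dual complex injects into that of the structure sheaf (see \cite{ABW, KX}). We keep track of the products.

\begin{prop}\label{prop.forms}
Let $\cX$ be a degeneration. There are a connected complex projective manifold $M$ and an injective homomorphism of graded $\C$-algebras
\[ H^*(\Delta(\cX);\C)\longrightarrow\bigoplus_iH^0(M,\Omega^i_M). \]
\end{prop}
\begin{proof}
The space $\cX_0(\C)$ is the homotopy colimit of its closed strata, so it maps to $\Delta(\cX)$. The induced ring homomorphism identifies $H^*(\Delta(\cX);\C)$ with $W_0H^*(\cX_0(\C);\C)$. Since $\cX_0$ has normal crossings, the map
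\begin{equation}\label{eq.dubois}
H^i(\cX_0(\C);\C)\longrightarrow H^i(\cX_0,\cO)
\end{equation}
is surjective with kernel $F^1$. It is therefore injective on $W_0$.

We now follow the argument of Du Bois and Jarraud \cite{DJ}. The constant sheaf $\C$ maps to the analytic structure sheaf of each infinitesimal neighbourhood of $\cX_0$. By GAGA and the theorem on formal functions, \eqref{eq.dubois} lifts to a ring homomorphism into $H^*(\cX,\cO)$. In particular, $H^i(\cX,\cO)\to H^i(\cX_0,\cO)$ is onto for all $i$. So the modules $H^i(\cX,\cO)$ are free over $\C[[t]]$, with reductions $H^i(\cX_0,\cO)$.

Elements of a free module which are independent modulo $t$ are independent over $k$. We obtain an injective homomorphism of $k$-algebras
\[ H^*(\Delta(\cX);\Q)\otimes k\longrightarrow H^*(\cX_k,\cO). \]
Choose an abstract field isomorphism $k\cong\C$, and let $M$ be the complex manifold defined by $\cX_k$. By Hodge theory, complex conjugation identifies the ring $H^*(M,\cO)$ with the ring of holomorphic forms. This proves the proposition.
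\end{proof}

\begin{cor}\label{cor.obstruction}
Let $Y$ be $n$-geometric.
\begin{enumerate}
\item Let $x\in H^2(Y;\Q)$ satisfy $x^r\neq0$, where $2r\leq n$. Then multiplication by $x^{r-i}$ is injective on $H^i(Y;\Q)$ for $0\leq i\leq r$.
\item If $Y$ is a closed oriented $n$-manifold, then $b_i(Y)\leq\binom ni$ for all $i$.
\end{enumerate}
\end{cor}
\begin{proof}
An $n$-connected map is injective on cohomology in degrees at most $n$. By Proposition \ref{prop.forms}, we get a ring homomorphism from $H^*(Y;\C)$ to the holomorphic forms on $M$ which is injective in these degrees.

(1): Let $0\neq y\in H^i(Y;\Q)$. Since $M$ is connected, there is a point at which neither $x^r$ nor $y$ vanishes. There, $x$ is an alternating form of rank $2\rho\geq2r$. Write the cotangent space as $U\oplus U'$, with $x\in\Lambda^2U$ nondegenerate. Multiplication by $x^{\rho-a}$ is injective on $\Lambda^aU$ for $a\leq\rho$, and $r-i\leq\rho-a$ when $a\leq i$. Hence $x^{r-i}y\neq0$.

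(2): Choose an $n$-dimensional subspace of a tangent space of $M$ on which the top class of $Y$ is nonzero. Restriction gives a ring homomorphism $H^*(Y;\C)\to\Lambda^*\C^n$ which is nonzero in degree $n$. It is injective by Poincar\'e duality.
\end{proof}

\begin{rmk}
By (1), $\C\mathbb P^3\vee S^2$ is not $6$-geometric. By (2), the four-manifold underlying a K3 surface is not $4$-geometric. Both spaces are simply connected and formal.
\end{rmk}

\section{Some Examples}\label{sec.examples}

We finish by applying Theorem \ref{thm.main} over a point and over products of Eilenberg--MacLane spaces. For the latter we use symmetric products, as in \cite{BM}.

\begin{lem}\label{lem.EM}
$K(\Z,m)$ is $n$-geometric for all $m,n\geq1$.
\end{lem}
\begin{proof}
Smooth the union of the coordinate hyperplanes in $\mathbb P^{m+1}$ as in the proof of Proposition \ref{prop.ES}. This gives a variety $X$ with $X^{\an}\simeq S^m$. Let $W$ be a smooth connected projective complex variety with a free action of the symmetric group $\Sigma_N$. The constant family with fibre $W$ has a point as its dual complex. By Theorem \ref{thm.skeleton},
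\[ \bigl((X^N\times W_k)/\Sigma_N\bigr)^{\an}\simeq\mathrm{Sym}^N(S^m). \]
By the Dold--Thom theorem \cite{DT} and the stability of symmetric products, the map $\mathrm{Sym}^N(S^m)\to K(\Z,m)$ is $n$-connected for large $N$.
\end{proof}

\begin{thm}\label{thm.free}
The following spaces, and their finite products, are $n$-geometric for every $n\geq1$:
\begin{enumerate}
\item Connected spaces all of whose homotopy groups are finite.
\item Simply connected spaces with finitely generated homotopy groups whose rational cohomology is a free graded commutative algebra. These include all simply connected $H$-spaces of finite type.
\end{enumerate}
\end{thm}
\begin{proof}
Products are handled by Theorem \ref{thm.skeleton}(4), and (1) is Theorem \ref{thm.main} with $B=*$.

For (2), let $Y$ be such a space, and let $P_nY$ be its $n$-th Postnikov section. Integral multiples of the generators of degree at most $n$ define a rational equivalence from $P_nY$ to a finite product of spaces $K(\Z,m)$. Its homotopy fibre has finite homotopy groups. By Lemma \ref{lem.EM} and Theorem \ref{thm.main}, $P_nY$ is $n$-geometric. Now apply Lemma \ref{lem.lefschetz}(2).
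\end{proof}

\begin{rmk}
In particular, the dual complex of a degeneration of $n$-folds, with $n\geq2$, can have any finite group as $\pi_1$ and, at the same time, any finitely generated abelian groups as $\pi_2,\dots,\pi_{n-1}$.
\end{rmk}

\begin{thm}\label{thm.wedge}
Let $Y$ be a finite complex and $n\geq2$ an integer, of one of the following kinds:
\begin{enumerate}
\item $Y$ is simply connected with finite reduced homology, and $n>\dim Y$.
\item $Y=\Sigma^rK$, where $K$ is any connected finite complex, $r>\dim K$ and $n=\dim Y+1$.
\end{enumerate}
Then there is a degeneration of $n$-folds $\cX$ such that
\[ \Delta(\cX)\simeq Y\vee S^n\vee\dots\vee S^n. \]
\end{thm}
\begin{proof}
In case (1), the homotopy groups of $Y$ are finite by Serre's theorem. In case (2), $Y$ is $r$-connected and $n\leq2r$, so $P_nY$ is a loop space by Freudenthal's theorem. In both cases, Theorem \ref{thm.free} and Lemma \ref{lem.lefschetz} give a degeneration of $n$-folds and an $n$-connected map $\Delta=\Delta(\cX)\to Y$.

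The complex $\Delta$ is simply connected, and the map has a homotopy section because $\dim Y<n$. The group $H_n(\Delta)$ is free, since $\dim\Delta\leq n$. The relative Hurewicz theorem gives
\[ \pi_{n+1}(Y,\Delta)\cong H_{n+1}(Y,\Delta)\cong H_n(\Delta). \]
So a basis of $H_n(\Delta)$ is represented by spheres. Together with the section, these define a map $Y\vee S^n\vee\dots\vee S^n\to\Delta$ which is an isomorphism on homology. It is a homotopy equivalence by Whitehead's theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABW} D.~Arapura, P.~Bakhtary and J.~W{\l}odarczyk, \emph{Weights on cohomology, invariants of singularities, and dual complexes}, Math. Ann. 357 (2013).

\bibitem{Art} M.~Artin, \emph{On the joins of Hensel rings}, Adv. Math. 7 (1971).

\bibitem{Ber93} V.~G.~Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES 78 (1993).

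\bibitem{Ber99} V.~G.~Berkovich, \emph{Smooth $p$-adic analytic spaces are locally contractible}, Invent. Math. 137 (1999).

\bibitem{Ber09} V.~G.~Berkovich, \emph{A non-Archimedean interpretation of the weight zero subspaces of limit mixed Hodge structures}, in Algebra, Arithmetic, and Geometry, Vol.~I, Progr. Math. 269, Birkh\"auser, 2009.

\bibitem{Bha} B.~Bhatt, \emph{Annihilating the cohomology of group schemes}, Algebra Number Theory 6 (2012).

\bibitem{BM} M.~Brown and E.~Mazzon, \emph{The essential skeleton of a product of degenerations}, Compos. Math. 155 (2019).

\bibitem{Bur} A.~Burke, \emph{The dual complex and RC-invariant functors}, arXiv:2610.30608.

\bibitem{dFKX} T.~de Fernex, J.~Koll\'ar and C.~Xu, \emph{The dual complex of singularities}, Adv. Stud. Pure Math. 74 (2017).

\bibitem{DT} A.~Dold and R.~Thom, \emph{Quasifaserungen und unendliche symmetrische Produkte}, Ann. of Math. 67 (1958).

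\bibitem{DJ} P.~Du Bois and P.~Jarraud, \emph{Une propri\'et\'e de commutation au changement de base des images directes sup\'erieures du faisceau structural}, C. R. Acad. Sci. Paris 279 (1974).

\bibitem{EP} A.~J.~Engler and A.~Prestel, \emph{Valued Fields}, Springer, 2005.

\bibitem{KK} M.~Kapovich and J.~Koll\'ar, \emph{Fundamental groups of links of isolated singularities}, J. Amer. Math. Soc. 27 (2014).

\bibitem{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, \emph{Toroidal Embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem{Kol} J.~Koll\'ar, \emph{Simple normal crossing varieties with prescribed dual complex}, Algebr. Geom. 1 (2014).

\bibitem{KLSV} J.~Koll\'ar, R.~Laza, G.~Sacc\`a and C.~Voisin, \emph{Remarks on degenerations of hyper-K\"ahler manifolds}, Ann. Inst. Fourier 68 (2018).

\bibitem{KX} J.~Koll\'ar and C.~Xu, \emph{The dual complex of Calabi--Yau pairs}, Invent. Math. 205 (2016).

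\bibitem{LN} I.~J.~Leary and B.~E.~A.~Nucinkis, \emph{Every CW-complex is a classifying space for proper bundles}, Topology 40 (2001).

\bibitem{Pay} S.~Payne, \emph{Boundary complexes and weight filtrations}, Michigan Math. J. 62 (2013).

\bibitem{Seg} G.~Segal, \emph{Classifying spaces and spectral sequences}, Publ. Math. IH\'ES 34 (1968).

\bibitem{Ser} J.-P.~Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium Internacional de Topolog\'ia Algebraica, Mexico City, 1958.

\end{thebibliography}

\end{document}
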